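\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\def\C{\mathcal C}
\def\ZZ{\mathbb Z}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{On the Size of q-ary Codes Correcting All Unidirectional Errors
of a Limited Magnitude: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahlswede, Aydinian, Khachatrian and Tolhuizen proved that the largest
$q$-ary code of length $n$ correcting all unidirectional errors of
level $\ell$ has between $Kb^nn^{-\frac12\log_qb}$ and $b^n$ words,
where $b=\lceil q/(\ell+1)\rceil$.

We prove this with one application of the pigeonhole principle,
by storing a checksum in the positions of a few marked symbols.
The same argument allows any positive exponent in place of
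$\frac12\log_qb$. A separate, randomized version shows that the
true order of magnitude is $b^n$.

We also obtain their optimal codes defined by a single equation
directly, without induction on the length.
\end{abstract}

\section{Introduction}

An error pattern is called unidirectional if it only raises symbols or
only lowers them, the receiver not knowing which. The classical way to
detect such errors is Berger's \cite{Be}: one appends to the message a
check word that records its weight. Ahlswede, Aydinian and Khachatrian
\cite{AAK}, and then the same authors with Tolhuizen \cite{AAKT}, asked
how to correct such errors when they may hit every position but have
bounded magnitude.

Write $[a,b]$ for the set of integers from $a$ to $b$, and let
$Q=[0,q-1]$. When ${\bf x}\in Q^n$ is sent, the channel may output any
word of $Q^n$ of the form ${\bf x}+{\bf e}$ or ${\bf x}-{\bf e}$ with
${\bf e}\in[0,\ell]^n$. A subset of $Q^n$ is an {\bf $\ell$-UEC code} if
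no two of its words have a common output. The largest size of such a
code is denoted by $A_u(n,\ell)_q$. Throughout we put
\[ k=\ell+1,\qquad b=\lceil q/k\rceil . \]

The main theorem on these codes \cite[Theorem 3 and (4.1)]{AAKT} says
that for all $q$ and $\ell$ there is a $K>0$ such that
\begin{equation}\label{main}
K\,b^n\,n^{-\frac12\log_qb}\;\le\;A_u(n,\ell)_q\;\le\;b^n
\qquad\mbox{for all }n\ge1 .
\end{equation}
The proof in \cite{AAKT}, the only one we know of, appends a
Berger-type tail. The tail carries no message, so it has to be very
short. Chebyshev's inequality is therefore used to confine the checksum
to $O(\sqrt n)$ values, and the message length is then recovered from
the total length by a further estimate. Later work has treated related
problems, such as a bounded number of asymmetric errors \cite{CSBB},
systematic codes for asymmetric and symmetric errors \cite{EB}, and
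error detection \cite{Ko}.

Our observation is that {\bf the check block can carry message symbols
too}. We spend only a constant number of its symbols, and let their
positions record the checksum. The block may then be long, and no
concentration estimate is needed. The checksum itself comes from
\cite{Be} and \cite{AAKT}, and protecting side information by giving it
constant weight is familiar from Knuth's balanced codes \cite{Kn}.

In Section~\ref{Sec:dist} we recall the distance criterion and the
upper bound in (\ref{main}).

In Section~\ref{Sec:marks} we prove the lower bound, with an arbitrary
positive exponent. {\bf This completes the proof of (\ref{main})}; the
rest of the paper is not needed for it.

In Section~\ref{Sec:random} we show, by a longer argument, that the
power of $n$ can be removed altogether.

In Section~\ref{Sec:VT} we turn to the second topic of \cite{AAKT},
codes of Varshamov--Tenengolts type, and shorten the proofs of
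Theorems 7 and 8 and Corollary 2 of that paper.

No result of \cite{AAKT} is assumed.

\section{Distance and error correction}\label{Sec:dist}

If $\ell=0$ then $A_u(n,\ell)_q=q^n=b^n$, and if $\ell\ge q-1$ then
$A_u(n,\ell)_q=1=b^n$. So from now on $1\le\ell\le q-2$. Let
\[ Q_k=\{0,k,2k,\dots,(b-1)k\}\subset Q . \]
Note that the symbol $1$ lies in $Q$ but not in $Q_k$. We write
$S({\bf x})$ for the sum of the entries of ${\bf x}$, put
$d({\bf x},{\bf y})=\max_i|x_i-y_i|$, and order words coordinatewise.
The following facts are from \cite{AAKT}.

\begin{lem}\label{crit}
$(i)$ If any two distinct words of $\C\subset Q^n$ are incomparable and
at distance at least $k$, then $\C$ is an $\ell$-UEC code.\\
$(ii)$ Distinct words of an $\ell$-UEC code are at distance at least $k$.\\
$(iii)$ $A_u(n,\ell)_q\le b^n$.
\end{lem}

{\bf Proof.}
$(i)$ If ${\bf x}$ and ${\bf y}$ reach a common output by errors of the
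same direction, then $d({\bf x},{\bf y})\le\ell$. If they do so by
errors of opposite directions, they are comparable.

$(ii)$ If $d({\bf x},{\bf y})\le\ell$, the coordinatewise maximum of
${\bf x}$ and ${\bf y}$ is a common output.

$(iii)$ By $(ii)$, a codeword is determined by the $n$ numbers
$\lfloor x_i/k\rfloor\in[0,b-1]$.
\hfill$\Box$

\section{$\ell$-UEC codes}\label{Sec:UEC}

\subsection{Construction 1: a checksum stored in the positions of
marks}\label{Sec:marks}

\begin{prop}\label{marks}
If $1\le j\le m\le n$ and $\binom mj\ge bn$, then
$\displaystyle A_u(n,\ell)_q\ge\frac{b^{\,n-j}}{bm}$.
\end{prop}

{\bf Proof.}
The sum of a word in $Q_k^{n-m}$ takes at most $bn$ values. Assign to
these values $s$ distinct $j$-element sets $J(s)\subset[1,m]$. Consider
the $b^{n-j}$ words $({\bf h},{\bf t})$, with a head ${\bf h}$ of length
$m$ and a tail ${\bf t}\in Q_k^{n-m}$, in which
\[ h_i=1\ \mbox{ for } i\in J(S({\bf t})),\qquad
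   h_i\in Q_k\ \mbox{ for all other } i . \]
The head sum $S({\bf h})$ takes at most $bm$ values. Let $\C$ consist of
the words with the most frequent head sum, so that
$|\C|\ge b^{n-j}/(bm)$. We check the conditions of Lemma~\ref{crit}$(i)$.

Two distinct words of $\C$ differ somewhere by a nonzero multiple of
$k$. This is clear if their tails differ. If their tails agree, their
ones are in the same positions, and all other entries lie in $Q_k$.

Suppose that $({\bf h},{\bf t})\le({\bf h}',{\bf t}')$ in $\C$. The heads
have the same sum, so ${\bf h}={\bf h}'$. The positions of the ones then
give $S({\bf t})=S({\bf t}')$, so ${\bf t}={\bf t}'$.
\hfill$\Box$

\begin{theo}\label{th:main}
For all $q$, $\ell$ and $\varepsilon>0$ there is a $K>0$ such that
\[ K\,b^n\,n^{-\varepsilon}\le A_u(n,\ell)_q\le b^n
   \qquad\mbox{for all }n\ge1 . \]
\end{theo}

{\bf Proof.}
The upper bound is Lemma~\ref{crit}$(iii)$. Fix an integer
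$j\ge\max(2,1/\varepsilon)$ and let $m=j\lceil(bn)^{1/j}\rceil$. Then
$\binom mj\ge(m/j)^j\ge bn$ and $m=O(n^{1/j})$. In particular $m\le n$
for large $n$, and Proposition~\ref{marks} gives the lower bound. The
finitely many remaining $n$ are covered by decreasing $K$.
\hfill$\Box$

\bigskip
The choice $\varepsilon=\frac12\log_qb$ gives (\ref{main}). The choice
$\varepsilon=\frac12$ gives \cite[Theorem 2]{AAKT}, which was derived
there from estimates for the middle level of a product of chains.
Either one shows that $\sqrt[n]{A_u(n,\ell)_q}\to b$.

\subsection{Construction 2: one mark on a random list}\label{Sec:random}

A single mark is enough if its position is read from a list that
depends on the message. The lists below are the terms of Talagrand's
random monotone function \cite{Ta}. Keeping the inputs that satisfy
exactly one term is a standard device in property testing; see for
example \cite{CDLNS}. We have not found the following consequence in
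the literature.

\begin{theo}\label{th:const}
There is a $K>0$, depending only on $b$, such that
$A_u(n,\ell)_q\ge Kb^n$ for all $n\ge1$.
\end{theo}

{\bf Proof.}
We may assume that $n\ge16b^2$. Put $w=2\lceil b\sqrt n\,\rceil$, so
that $w\le4b\sqrt n\le n$, and put $\mu=(n-w)(b-1)/2$. Let $I$ be the
set of the $w$ integers $s$ with $\mu-w/2<s\le\mu+w/2$.

Let $T_1,\dots,T_M$ be injections from $I$ to $[1,n]$. Call
${\bf u}\in[0,b-1]^n$ {\em good for $t$} if
\begin{itemize}
\item $s=S({\bf u})$ lies in $I$ and ${\bf u}$ vanishes on $T_t(I)$, and
\item there is no $t'\ne t$ such that ${\bf u}$ vanishes on
$T_{t'}(I\setminus\{s\})$.
\end{itemize}
A word is good for at most one $t$. Its codeword ${\bf x}$ is obtained
from $k{\bf u}$ by changing the $0$ in position $i=T_t(s)$ to $1$.
Dividing ${\bf x}$ by $k$ and rounding down returns ${\bf u}$.

\medskip
{\em The codewords form an $\ell$-UEC code.}
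Let ${\bf u}',t',s',i',{\bf x}'$ be the data of a second good word. By
Lemma~\ref{crit}$(i)$, it suffices to show that each of
${\bf x}\le{\bf x}'$ and $d({\bf x},{\bf x}')\le\ell$ forces
${\bf u}={\bf u}'$.

If ${\bf x}\le{\bf x}'$, then ${\bf u}\le{\bf u}'$. Hence ${\bf u}$
vanishes on $T_{t'}(I)$, and $t=t'$. On $T_t(I)$ the only nonzero entry
of ${\bf x}$ is at $i$ and that of ${\bf x}'$ is at $i'$. Therefore
$i=i'$, so $s=s'$, and ${\bf u}={\bf u}'$.

If $d({\bf x},{\bf x}')\le\ell$, then ${\bf u}$ and ${\bf u}'$ agree
outside $\{i,i'\}$, while $u_i=u'_{i'}=0$ and $u_{i'},u'_i\in\{0,1\}$.
In particular ${\bf u}$ vanishes on $T_{t'}(I\setminus\{s'\})$. If
$u_{i'}=0$, it vanishes on all of $T_{t'}(I)$, so $t=t'$. The case
$u'_i=0$ is symmetric. If $u_{i'}=u'_i=1$, then $s=s'$, and again
$t=t'$. Thus in every case both words vanish at both $i$ and $i'$, and
${\bf u}={\bf u}'$.

\medskip
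{\em Many words are good.}
Let $D=be^{32b^3}$ and $M=\lceil b^w/(2D)\rceil$. Choose
${\bf u},T_1,\dots,T_M$ independently and uniformly at random. Condition
on $T_1$ and on the event, of probability $b^{-w}$, that ${\bf u}$
vanishes on $T_1(I)$. Then $S({\bf u})$ has mean $\mu$, the number $z$
of zeros of ${\bf u}$ has mean at most $n/b+w$, and both have variance
at most $nb^2/4\le w^2/16$. By Chebyshev's inequality, each deviates
from its mean by $w/2$ or more with probability at most $1/4$. So with
conditional probability at least $1/2$,
\[ s=S({\bf u})\in I\quad\mbox{and}\quad z\le n/b+2w . \]
Fix such a ${\bf u}$. For each $t\ge2$, the probability that it
vanishes on $T_t(I\setminus\{s\})$ is at most
\[ (z/n)^{w-1}\le b^{1-w}(1+2bw/n)^w\le b^{1-w}e^{2bw^2/n}\le Db^{-w}. \]
Since $(M-1)Db^{-w}\le1/2$, with probability at least $1/2$ this happens
for no $t\ge2$.

Altogether, ${\bf u}$ is good for $1$ with probability at least
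$b^{-w}/4$. By symmetry and disjointness, it is good for some $t$ with
probability at least $Mb^{-w}/4\ge1/(8D)$. Hence some choice of
$T_1,\dots,T_M$ has at least $b^n/(8D)$ good words.
\hfill$\Box$

\section{$\ell$-UEC codes of Varshamov--Tenengolts type}\label{Sec:VT}

Let $LA_u(n,\ell)_q$ be the largest size of an $\ell$-UEC code that
consists of all solutions in $Q^n$ of one equation
$\sum_{i=0}^{n-1}a_ix_i=a$ with integer coefficients. The basic examples
in \cite{AAKT} are
\[ X_n(a)=\Bigl\{{\bf x}\in Q^n:\ \sum_{i=0}^{n-1}k^ix_i=a\Bigr\}. \]
These are $\ell$-UEC codes. Indeed, for an output
${\bf y}={\bf x}\pm{\bf e}$ we have $\sum k^iy_i-a=\pm\sum k^ie_i$, and
the sign and the base-$k$ digits of this number reveal the error. We put
\[ S_n=1+k+\dots+k^{n-1}=\frac{k^n-1}{\ell},\qquad S_0=0,\qquad
   \alpha=\Bigl\lfloor\frac{q-1}2\Bigr\rfloor . \]

\subsection{Bounds for $LA_u(n,\ell)_q$}

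The next result is \cite[Theorem 5]{AAKT}. We need it to certify
optimality. The argument is theirs, only written more compactly.

\begin{theo}\label{th:LA}
For all $n\ge1$,\quad
$\displaystyle\frac{\ell}{q-1}\Bigl(\frac qk\Bigr)^n\le
LA_u(n,\ell)_q\le b^{n-1}$.
\end{theo}

{\bf Proof.}
At most $(q-1)S_n+1\le(q-1)k^n/\ell$ of the sets $X_n(a)$ are nonempty,
and they cover $Q^n$. This gives the lower bound.

Let $X\ne\varnothing$ be a code defined by $\sum a_ix_i=a$. Since $Q^n$
is not a code, the $a_i$ are not all zero, and we may take their
greatest common divisor to be $1$. The linear form then maps $\ZZ_b^n$
onto $\ZZ_b$, so $X$ meets at most $b^{n-1}$ classes modulo $b$. Suppose
that distinct ${\bf x},{\bf y}\in X$ lie in the same class. Then
${\bf z}={\bf x}+({\bf y}-{\bf x})/b$ is an integer point of the segment
joining them, so ${\bf z}\in X$. But
$0<d({\bf x},{\bf z})\le(q-1)/b<k$, contrary to Lemma~\ref{crit}$(ii)$.
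\hfill$\Box$

\subsection{Optimal codes}

In \cite{AAKT}, codes of size $b^{n-1}$ are found through a recurrence
for $|X_n(a)|$ and an induction over sequences of intervals. Unrolling
that recurrence suggests using the carries of base-$k$ addition as free
parameters, and the codewords can then simply be written down. Let
\[ q=(b-1)k+\rho,\qquad 1\le\rho\le k . \]

\begin{prop}\label{carry}
Let $a=g_0+g_1k+\dots+g_{n-1}k^{n-1}+mk^n$, where $g_0\in[0,\rho-1]$,
$g_1,\dots,g_{n-1}\in[b-1,\rho-1]$ and $m\in[0,b-1]$. Then
$|X_n(a)|=LA_u(n,\ell)_q=b^{n-1}$.
\end{prop}

{\bf Proof.}
Put $t_0=0$ and $t_n=m$, choose $t_1,\dots,t_{n-1}\in[0,b-1]$ freely,
and let
\[ x_i=(g_i-t_i)+kt_{i+1},\qquad i=0,\dots,n-1 . \]
As $g_i-t_i\in[0,\rho-1]$, we have $x_i\in Q$ and
$t_{i+1}=\lfloor x_i/k\rfloor$. The sum $\sum k^ix_i$ telescopes to $a$.
So $X_n(a)$ has at least $b^{n-1}$ words, and Theorem~\ref{th:LA} gives
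equality.
\hfill$\Box$

\bigskip
Taking all $g_i=b-1$ yields \cite[Corollary 2]{AAKT}.

\begin{cor}
If $\rho\ge b$, then $LA_u(n,\ell)_q=b^{n-1}$ for all $n\ge1$.
\end{cor}

The particular codes of \cite[Theorem 8]{AAKT} are also instances of
Proposition~\ref{carry}. We state that theorem with its recursively
defined parameter $\lambda_n$ replaced by its value $-\eta S_{n-1}$.

\begin{theo}\label{th:opt}
Let $q=2mk+2c+1+\delta$ with $c\in[0,\ell]$ and $\delta\in\{0,1\}$.
Suppose that\\
$(1)$ $2c+\delta\le\ell-1$, $\eta=0$ and $m\le c$, or\\
$(2)$ $2c+\delta\ge\ell+1$, $\eta=\lceil(\ell-\delta)/2\rceil$ and
$m\le c-1-\eta$.\\
Then for all $n\ge1$ and $r=j-c-\eta kS_{n-1}$ with $j\in[0,\rho-1]$,
\[ |X_n(\alpha S_n+r)|=LA_u(n,\ell)_q=b^{n-1}. \]
\end{theo}

{\bf Proof.}
Let $g=m+c-\eta$. Since $\alpha=mk+c$, we have
\[ \alpha S_n+r=j+g\,(k+\dots+k^{n-1})+mk^n . \]
In case (1), $b-1=2m\le g\le2c\le2c+\delta=\rho-1$. In case (2),
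\[ b-1=2m+1\le g\le2c-1-2\eta\le2c+\delta-\ell-1=\rho-1 . \]
In both cases $0\le m\le b-1$, so Proposition~\ref{carry} applies.
\hfill$\Box$

\bigskip
The last result is \cite[Theorem 7]{AAKT}. The bound on $|r|$ below
equals the number $v_n$ used there.

\begin{theo}\label{th:div}
Let $k$ divide $q$. For all $n\ge1$ and all integers $r$ with
$|r|\le\alpha(k^{n-1}-S_{n-1})$,
\[ |X_n(\alpha S_n+r)|=LA_u(n,\ell)_q=b^{n-1}. \]
\end{theo}

{\bf Proof.}
The number $a=\alpha S_n+r$ satisfies
$2\alpha S_{n-1}\le a\le2\alpha k^{n-1}$. Choose $x_0,\dots,x_{n-2}\in Q$
in turn so that $k^{i+1}$ divides $a-(x_0+\dots+k^ix_i)$. Each step
prescribes one residue modulo $k$, and so offers $b$ choices. The
equation then determines the integer
\[ x_{n-1}=k^{1-n}\Bigl(a-\sum_{i=0}^{n-2}k^ix_i\Bigr). \]
Since $q-2\le2\alpha\le q-1$, we have
$-1<-S_{n-1}/k^{n-1}\le x_{n-1}\le q-1$, that is, $x_{n-1}\in Q$. This
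gives $b^{n-1}$ words, and Theorem~\ref{th:LA} gives equality.
\hfill$\Box$

\end{document}
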